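\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Arctic curves for paths with arbitrary starting points]{Arctic curves for paths with arbitrary starting points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Di Francesco and Guitter for the arctic curve of non-intersecting lattice paths with arbitrary starting points. One determinant identity gives the exact mean and variance of the ratio of the characteristic polynomials of two consecutive rows. A conservation law for the limit shape follows, and all portions of the curve, generic or created by freezing boundaries, are read off from it at once. Neither the assumptions of the tangent method nor any saddle-point analysis is needed. As a complement, we show that the outermost paths converge to the curve.
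\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large random tiling often splits into frozen regions, where one kind of tile prevails, and a liquid region, where all kinds mix. The interface is called the \emph{arctic curve}. The first examples were the circle of the Aztec diamond \cite{JPS} and the ellipse of the hexagon \cite{CLP}, and a general theory for lozenge tilings rests on the complex Burgers equation \cite{KO}.

Di Francesco and Guitter \cite{DFG} considered non-intersecting paths starting from arbitrary points of a line, with limiting profile $\al(u)$, $0\le u\le1$. Their main result is the parametrization
\begin{equation}\label{main}
X(t)=t-\frac{x(t)(1-x(t))}{x'(t)},\qquad Y(t)=\frac{(1-x(t))^2}{x'(t)},\qquad x(t)=e^{-\int_0^1\frac{du}{t-\al(u)}}
\end{equation}
of the arctic curve. They derived it for three ranges of $t$ by the tangent method of Colomo and Sportiello \cite{CS}, and conjectured it for the ranges created by general freezing boundaries. Debin and Ruelle \cite{DR} gave a shorter derivation covering those ranges. Both derivations take for granted the assumptions of the method, notably that a deterministic curve exists and is unaffected by moving one path (see \cite{DGR}). The justifications of the method in \cite{Ag,LZ}, for the six-vertex model, are long.

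The curve is also known by rigorous methods. Petrov \cite{Pe}, for densely packed blocks of starting points, and Duse and Metcalfe \cite{DM1,DM2,DM3}, in general, compute a correlation kernel as a double contour integral and study it by steepest descent. Bufetov and Gorin \cite{BG} obtain the limit shape by applying differential operators to Schur functions, whose asymptotics come from \cite{GP}. The approach closest to ours is that of Gorin and Huang \cite{GH}. They treat the rows as a Markov chain, analyze one step through a dynamical loop equation, and solve the resulting Burgers equation by characteristics. Their method also covers fluctuations and more general weights.

In this paper we prove \eqref{main} from scratch, for all ranges of $t$ together. We keep the row-by-row strategy, but replace the asymptotic analysis of a step by an exact computation. If $P$ and $Q$ are the monic polynomials vanishing on two consecutive rows, of degrees $m$ and $m-1$, then, given $P$,
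\begin{equation}\label{key}
\E\,\frac{Q(z)}{P(z)}=\frac1m\Big(1-\frac{P(z-1)}{P(z)}\Big),\qquad
\operatorname{Var}\frac{Q(z)}{P(z)}\le\frac1{(m+1)(\im z)^2}.
\end{equation}
Both facts come from row operations on a Vandermonde determinant, and they suffice to determine the limit shape.

The formula for the mean is a lattice version of the fact that the average characteristic polynomial of a principal minor is a derivative (see \cite{GM}). The device of adjoining a particle at a complex position $z$ also occurs in \cite{GH}. The parametrization of the liquid region by the upper half-plane is that of \cite{DM1}, and our treatment of it is modeled on Biane's study of free convolution \cite{Bi}. What we claim as new is the short route through \eqref{key}.

The paper is organized as follows. Section \ref{model} defines the model and states the theorem. Section \ref{rows} proves \eqref{key} and derives the conservation law, and Section \ref{curve} deduces the arctic curve, which completes the proof. Section \ref{outer} is a complement: it shows that the curve is also the limit of the outermost paths, which is how it is viewed in \cite{DFG}. Examples and closing comments are in Sections \ref{examples} and \ref{conclusion}.

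\section{Definition of the model and main theorem}\label{model}

\subsection{Paths and interlacing rows}

Fix integers $0=a_0<a_1<\dots<a_n$. A configuration is a family of $n+1$ vertex-disjoint paths in $\mathbb Z^2$ with west and north unit steps, path $i$ going from $(a_i,0)$ to $(0,i)$. We choose one uniformly at random.

Let $a_i^k$ be the abscissa at which path $i$ reaches height $k$, and call $(a_k^k<\dots<a_n^k)$ the $k$-th \emph{row}. At height $k$, path $k$ occupies $[0,a_k^k]$ and path $i>k$ occupies $[a_i^{k+1},a_i^k]$. Configurations are therefore the same as integer arrays with $a_i^0=a_i$ and
\begin{equation}\label{interlace}
a_{i-1}^k<a_i^{k+1}\le a_i^k\qquad(0\le k<i\le n).
\end{equation}

The profile $\al:[0,1]\to\R$ satisfies $\al(0)=0$ and $\al(v)-\al(u)\ge v-u$ for $v>u$. It may jump, except at $0$ and $1$, and need not be differentiable. We assume that $a_{\lfloor nu\rfloor}/n\to\al(u)$ at its continuity points. We put $A=\al(1)$ and leave out the degenerate profile $\al(u)=u$, so that $A>1$. The image of Lebesgue measure under $\al$ has a density $0\le\rho\le1$, whose support has extreme points $0$ and $A$, and
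\[
x(t)=\exp\Big(-\int\frac{\rho(v)\,dv}{t-v}\Big).
\]

Let $\cT$ be the union of the open intervals on which $\rho=0$ a.e.\ or $\rho=1$ a.e. It contains $(-\infty,0)$ and $(A,\infty)$, the gaps left by jumps of $\al$, and the packed intervals where $\al'=1$. The function $x$ continues holomorphically from the upper half-plane $\HH$ across $\cT$. It is positive where $\rho=0$. It is negative on a packed interval $(c,d)$, since that interval contributes the factor $(t-d)/(t-c)$.

\subsection{Height function and arctic curve}

For $X\in\R$ and $0\le Y\le1$, define
\[
h_n(X,Y)=\frac1n\,\#\{i\ge k:\ a_i^k>nX\},\qquad k=\lfloor nY\rfloor .
\]
This count drops by one across each north step as $X$ grows, and across each west step as $Y$ grows. For a limit $h$ of $h_n$, the densities of north steps, west steps and unvisited vertices are thus
\[
p_R=-\partial_Xh,\qquad p_U=-\partial_Yh,\qquad p_F=1-p_R-p_U ,
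\]
where R, U, F are the names of the corresponding tiles in \cite{DFG}. A point of the strip $0<Y<1$ is \emph{liquid} if $h$ is $C^1$ near it and all three densities are positive there. It is \emph{frozen}, of type R, U or F, if the corresponding density equals $1$. The \emph{arctic curve} is the boundary of the set $\cL$ of liquid points.

\begin{thm}\label{mainthm}
The function $h_n$ converges uniformly, in probability, to a deterministic Lipschitz function $h$, and almost every point of the strip is liquid or frozen.
\begin{enumerate}
\item For every $t\in\cT$, the point $(X(t),Y(t))$ of \eqref{main} is on the arctic curve.
\item The open segment from $(t,0)$ to this point, which lies on the tangent line
\begin{equation}\label{tangent}
x(t)\,Y+(1-x(t))(X-t)=0,
\end{equation}
is frozen. Its type is F if $0<x(t)<1$, U if $x(t)>1$, and R if $x(t)<0$.
\item Suppose that $\al$ has finitely many differentiable pieces, on each of which $\al'$ is identically $1$ or stays in a compact subset of $(1,\infty)$. Then the points in {\rm(1)} and their limits make up the whole arctic curve above the $X$-axis.
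\end{enumerate}
\end{thm}

Part (1) contains the portions of Theorems 3.3, 4.3 and 6.4 of \cite{DFG}, whose endpoints follow by taking limits, as well as the portions conjectured there. For profiles not covered by (3), the rest of the curve is described in Theorem \ref{rest}.

\section{From one row to the limit shape}\label{rows}

\subsection{A sum rule}

Write $\nabla f(z)=f(z)-f(z-1)$. For a list $y$, put $\Delta(y)=\prod_{i<j}(y_j-y_i)$ and $\det[f_1,f_2,\dots](y)=\det(f_j(y_i))$. Let $c=(c_1<\dots<c_m)$ be a row with $m\ge2$, and let $b$ run over the possible next rows, so that $c_i<b_i\le c_{i+1}$. For variables $z=(z_1,\dots,z_r)$, $r\ge0$, and any functions $f_j$, we have
\begin{equation}\label{sumrule}
\nabla_{z_1}\cdots\nabla_{z_r}\det[1,f_1,\dots,f_{m+r-1}](c,z)=\sum_b\det[\nabla f_1,\dots,\nabla f_{m+r-1}](b,z).
\end{equation}
To see this, let each $\nabla$ act on the line of the matrix containing its variable, and replace the line of $c_{i+1}$ by its difference with that of $c_i$. The first column becomes $(1,0,\dots,0)$. Now use $f(c_{i+1})-f(c_i)=\sum_{b_i}\nabla f(b_i)$ and multilinearity.

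Take $f_j(y)=y^j$. Since $\nabla f_j$ has leading term $jy^{j-1}$, we get
\begin{equation}\label{vdm}
\nabla_{z_1}\cdots\nabla_{z_r}\Delta(c,z)=(m+r-1)!\,\sum_b\Delta(b,z).
\end{equation}
The case $r=0$ shows by induction that there are $\Delta(c)/\prod_{j<m}j!$ ways to complete the array above $c$, which is the classical product formula (see \cite{CLP}). So the rows form a Markov chain, with transition probability $(m-1)!\,\Delta(b)/\Delta(c)$. The cases $r=1,2$ give the mean and variance of one step.

\begin{thm}\label{step}
Let $P(z)=\prod(z-c_i)$, $Q(z)=\prod(z-b_i)$, $g=Q/P$ and $x_P(z)=P(z-1)/P(z)$. For $z\in\HH$, the number $g(z)$ is a convex combination of the $1/(z-c_i)$. Given $c$,
\[
\E\,g(z)=\frac{1-x_P(z)}m,\qquad \E\,|g(z)-\E g(z)|^2\le\frac1{(m+1)(\im z)^2}.
\]
\end{thm}

\begin{proof}
The residues $Q(c_i)/P'(c_i)$ of $g$ are non-negative by interlacing, and they add up to $1$ because $P$ and $Q$ are monic. This is the first claim, and it implies $|g(z)|\le1/\im z$.

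Since $\Delta(c,z)=\Delta(c)P(z)$ and $\Delta(c,z,w)=\Delta(c)(w-z)P(z)P(w)$, equation \eqref{vdm} gives $m\,\E Q(z)=\nabla P(z)$ and
\[
m(m+1)\,\E\,[Q(z)Q(w)]=\frac{\nabla_z\nabla_w\big[(z-w)P(z)P(w)\big]}{z-w}.
\]
The first identity is the formula for the mean. Dividing the second by $P(z)P(w)$ gives
\[
m(m+1)\,\E\,[g(z)g(w)]=(1-x_P(z))(1-x_P(w))+\frac{x_P(z)-x_P(w)}{z-w}.
\]
Set $w=\bar z$. As $|1-x_P|=m|\E g|$ and $\im x_P=-m\im\E g\le m/\im z$, we obtain
\[
\E|g|^2\le\frac m{m+1}\,|\E g|^2+\frac1{(m+1)(\im z)^2}.\qedhere
\]
\end{proof}

\subsection{Asymptotic analysis and the conservation law}

By \eqref{interlace},
\[
|h_n(X,Y)-h_n(X',Y')|\le|X-X'|+|Y-Y'|+2/n .
\]
By the Arzel\`a--Ascoli theorem, any sequence of configurations has a subsequence along which $h_n$ converges uniformly to a Lipschitz function $h$. Along it, the measure $\frac1n\sum_i\delta_{a_i^k/n}$ with $k=\lfloor nY\rfloor$ tends to $\mu_Y=-\partial_Xh(X,Y)\,dX$. This measure lives on $[0,A]$, has mass $1-Y$, and has density at most $1$. For $z\in\HH$ and $0\le Y<1$ put
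\[
V(z,Y)=\int\log(z-v)\,\mu_Y(dv),\qquad x(z,Y)=e^{-\partial_zV},\qquad s(z,Y)=\frac{x(z,Y)}{1-x(z,Y)},
\]
with principal logarithms. These functions are jointly continuous, and holomorphic in $z$. Since $\arg x$ is $\pi$ times the Poisson integral of the density of $\mu_Y$, both $x$ and $s$ take values in $\HH$. At $Y=0$ we recover $x(t)$, and we write $s(t)=s(t,0)$. Expanding at infinity,
\begin{equation}\label{infty}
s(t)=t-X_1+O(1/t),\qquad X_1=\frac12+\int_0^1\al(u)\,du .
\end{equation}

\begin{thm}\label{law}
The function $h_n$ converges uniformly, in probability, to a deterministic $h$, for which
\begin{equation}\label{HJ}
\partial_YV=\log\frac{1-x(z,Y)}{1-Y}.
\end{equation}
For $z,t\in\HH$ and $0\le Y<1$,
\begin{equation}\label{cons}
z=t-Ys(t)\iff t=z+Ys(z,Y),\qquad\text{and then}\quad s(z,Y)=s(t).
\end{equation}
\end{thm}

\begin{proof}
Let $P_k$ be the monic polynomial vanishing on row $k$. Fix $z\in\HH$, and put
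\[
G_k=\frac{nP_{k+1}(nz)}{P_k(nz)},\qquad \widehat G_k=\E\,[G_k\mid\text{row }k]=\frac{n\,(1-x_{P_k}(nz))}{n+1-k}.
\]
By Theorem \ref{step}, both lie in the convex hull of $\{1/(z-v):0\le v\le A+1\}$ for large $n$. This is a compact subset of the lower half-plane, so $\log$ is Lipschitz on it. The variance bound therefore gives
\[
\E\,\eps_n(z)\le\frac{C(z)}n\sum_{k<n}\frac1{\sqrt{n+2-k}}=O(n^{-1/2}),\qquad
\eps_n(z):=\frac1n\sum_{k<n}|\log G_k-\log\widehat G_k| .
\]
Realize the models for all $n$ on one probability space, and call a sequence of $n$'s \emph{sparse} if $\sum n^{-1/2}<\infty$. Every sequence has a sparse subsequence, so it suffices to prove almost sure convergence along sparse sequences. Along such a sequence, almost surely $\eps_n(z)\to0$ for all $z$ with rational coordinates. Fix such an outcome, and let $h$ be any subsequential limit of $h_n$.

The sum of the $\log G_j$ telescopes:
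\[
\frac1n\sum_{j<k}\log G_j=\frac1n\sum_{i\ge k}\log\Big(z-\frac{a_i^k}n\Big)-\frac1n\sum_{i\ge0}\log\Big(z-\frac{a_i}n\Big).
\]
(The branches agree, as one sees by letting $z\to i\infty$.) Also, for $k=\lfloor ny\rfloor$,
\[
x_{P_k}(nz)=\prod_i\Big(1-\frac1{nz-a_i^k}\Big)\longrightarrow x(z,y).
\]
Replacing $G_j$ by $\widehat G_j$ and using bounded convergence, we find
\[
V(z,Y)-V(z,0)=\int_0^Y\log\frac{1-x(z,y)}{1-y}\,dy
\]
for rational $z$, hence for all $z\in\HH$. This is \eqref{HJ}. Differentiating in $z$ gives $\partial_Yx=s\,\partial_zx$, and so
\[
\partial_Ys=s\,\partial_zs .
\]

Let $\sigma=s(z_0,Y_0)$ and $f(y)=s(z_0-(y-Y_0)\sigma,\,y)-\sigma$. Then $f'=f\,\partial_zs$ and $f(Y_0)=0$. So $f$ vanishes as long as $z_0-(y-Y_0)\sigma$ stays in $\HH$. Starting from $(t,0)$ and from $(z,Y)$ gives the two implications in \eqref{cons}, since $\HH$ is convex.

Finally, by \eqref{infty}, the points $t-Ys(t)$ with $t\in\HH$ cover an open subset of $\HH$. On that set, \eqref{cons} determines $s(\cdot,Y)$ from $\al$. It therefore determines the Cauchy transform $\partial_zV$ of $\mu_Y$, and $\mu_Y$ itself. So all subsequential limits $h$ are the same deterministic function.
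\end{proof}

\section{The arctic curve}\label{curve}

We use two classical facts about holomorphic functions on $\HH$.
\begin{itemize}
\item (Fatou; see \cite{Ga}.) A function with bounded imaginary part has finite vertical limits at almost every real point.
\item (Nevanlinna; see \cite{Do}.) Suppose that a map $\HH\to\HH$ extends holomorphically across $\R\setminus[0,A]$ with real values, and equals $t-c+o(1)$ at infinity. Then it is $t-c+\int\nu(dv)/(v-t)$ for a finite positive measure $\nu$ on $[0,A]$.
\end{itemize}
The second fact applies to $s(t)$:
\begin{equation}\label{nev}
s(t)=t-X_1+\int\frac{\nu(dv)}{v-t}.
\end{equation}
Here $\nu\ne0$, since otherwise $x(t)=(t-X_1)/(t-X_1+1)$ and $A=1$.

\subsection{The liquid region}

For $\tau\in\HH$, exactly one real $Y$ makes $X=\tau-Ys(\tau)$ real. Denote the resulting point $(X,Y)$ by $\Phi(\tau)$. Thus
\begin{equation}\label{Ytau}
\frac1Y=\frac{\im s(\tau)}{\im\tau}=1+\int\frac{\nu(dv)}{|v-\tau|^2}>1 .
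\end{equation}

\begin{thm}\label{liquid}
The map $\Phi$ is a homeomorphism of $\HH$ onto $\cL$. Almost every other point of the strip is frozen.
\end{thm}

\begin{proof}
The function $h_\eps(X,Y)=\frac1\pi\im V(X+i\eps,Y)$ is the convolution of $h$, in the variable $X$, with the Poisson kernel. By \eqref{HJ},
\[
-\pi\,\partial_Xh_\eps=\arg x,\qquad-\pi\,\partial_Yh_\eps=-\arg(1-x),\qquad x=x(X+i\eps,Y).
\]
So the densities $p_R,p_U,p_F$ of $h_\eps$ are $1/\pi$ times the angles of the triangle $(0,1,x)$ at its vertices $0,1,x$. As $\eps\to0$, they converge to the densities of $h$ almost everywhere, and at each point near which $h$ is $C^1$.

Suppose that $(X,Y)=\Phi(\tau)$, and let $(z,Y')\to(X,Y)$. By Hurwitz's theorem, the equation $t-Y's(t)=z$ has a solution $t$ tending to $\tau$. Taking $z$ real shows that $\Phi$ is an open map. Taking $z\in\HH$ and using \eqref{cons} shows that $s(z,Y')\to s(\tau)$. In particular $\tau=X+Ys(X+i0,Y)$, so $\Phi$ is injective. Moreover, the triangle converges locally uniformly on $\Phi(\HH)$ to a non-degenerate one. Hence $(X,Y)$ is liquid.

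Now suppose that $(X,Y)$ is in the strip but not in $\Phi(\HH)$. For $z\in\HH$, the point $t=z+Ys(z,Y)$ is in $\HH$, so it solves $t-Ys(t)=z$ by \eqref{cons}. As $z\to X$, it stays bounded by \eqref{infty}, and it has no limit point in $\HH$. So $s(z,Y)$ stays bounded and has only real limit points. The triangle cannot then have a non-degenerate limit, and $(X,Y)$ is not liquid.

For almost every such point, Fatou's theorem applied to $\log x(\cdot,Y)$ shows that $x(X+i0,Y)$ exists and differs from $0$ and $\infty$. By the previous paragraph, it is real and differs from $1$. One angle of the triangle then tends to $\pi$, so almost every such point is frozen.
\end{proof}

It follows that \emph{the arctic curve is the set of limit points of $\Phi(\tau)$ as $\tau$ tends to $\R\cup\{\infty\}$}.

\subsection{The parametric equations}

\begin{proof}[Proof of Theorem \ref{mainthm}, parts (1) and (2)]
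Substituting $s=x/(1-x)$ in the definition of $\Phi$ gives, with $x=x(\tau)$,
\[
\Phi(\tau)=\Big(\re\tau-(\re x-|x|^2)\,\frac{\im\tau}{\im x}\,,\ \ |1-x|^2\,\frac{\im\tau}{\im x}\Big).
\]
Near $t\in\cT$, the function $x$ is holomorphic, is real on $\R$, and maps $\HH$ into $\HH$. So $\im x(\tau)/\im\tau\to x'(t)>0$ as $\tau\to t$, and $\Phi(\tau)$ tends to the point \eqref{main}. This proves (1).

For (2) we may assume $x(t)\ne1$, as the segment is otherwise empty. Then $Y(t)=1/s'(t)$ and $X(t)=t-Y(t)s(t)$. So \eqref{main} is the envelope of the lines $X=t-Ys(t)$, which are the lines \eqref{tangent}. If $0<Y<Y(t)$, the map $\tau\mapsto\tau-Ys(\tau)$ has positive derivative at $t$, and sends an upper half-neighborhood of $t$ onto one of $t-Ys(t)$. By \eqref{cons}, $x(\cdot,Y)$ has the boundary value $x(t)$ at $t-Ys(t)$. The points $(t-Ys(t),Y)$ so obtained fill an open set. On it the triangle flattens, with angle $\pi$ at whichever of $0,1,x(t)$ lies between the other two. This gives the stated types.
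\end{proof}

\subsection{The rest of the boundary}

By \eqref{nev} and \eqref{Ytau}, $\Phi(\tau)\to(X_1,1)$ as $\tau\to\infty$. This is the point where the two generic portions meet. To treat an arbitrary real $t$, put
\[
\frac1{Y(t)}=1+\int\frac{\nu(dv)}{(v-t)^2},\qquad X(t)=t-Y(t)s(t).
\]
Here $s(t)$ is given by \eqref{nev} if $Y(t)>0$, and we set $X(t)=t$ if $Y(t)=0$.

\begin{thm}\label{rest}
For every real $t$, $\Phi(t+i\eps)\to(X(t),Y(t))$ as $\eps\downarrow0$. All limit points of $\Phi$ at $t$ lie on the segment from $(t,0)$ to $(X(t),Y(t))$.
\end{thm}

In particular, the new notation agrees with \eqref{main} on $\cT$.

\begin{proof}
Let $(X,Y)=\Phi(\tau)$ and $\tau\to t$. By \eqref{Ytau} and Fatou's lemma, $\limsup Y\le Y(t)$. By monotone convergence, $Y\to Y(t)$ for a vertical approach. If $Y(t)=0$, the Cauchy--Schwarz inequality in \eqref{nev} gives $s(\tau)=O(Y^{-1/2})$, so $X\to t$. If $Y(t)>0$, it gives
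\[
|s(\tau)-s(t)|=|\tau-t|\,\Big|1+\int\frac{\nu(dv)}{(v-\tau)(v-t)}\Big|\le\frac{|\tau-t|}{\sqrt{Y\,Y(t)}},
\]
so $X=t-Ys(t)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}, part (3)]
There are two kinds of real $t\notin\cT$. At a junction between $\rho=0$ and $\rho=1$, the function $x$ has a simple zero or pole, so $s$ is holomorphic. Then $\Phi$ has a single limit point at $t$, and it is a limit of points in (1).

Otherwise, $\delta\le\rho\le1-\delta$ on an interval with endpoint $t$, for some $\delta>0$. Then $\arg x(t+i\eps)$ stays away from $0$ and $\pi$, and
\[
\big|\log|x(t+i\eps)|\big|=\Big|\int_0^\infty\big(\rho(t+v)-\rho(t-v)\big)\frac{v\,dv}{v^2+\eps^2}\Big|\le(1-\delta)\log\frac1\eps+O(1).
\]
So the ordinate $\eps|1-x|^2/\im x$ of $\Phi(t+i\eps)$ is $O(\eps^\delta)$, and $Y(t)=0$. By Theorem \ref{rest}, $t$ contributes only the point $(t,0)$.
\end{proof}

\section{The outermost paths}\label{outer}

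The height function cannot detect a single stray path. We now show that none enters the two upper frozen corners. To the right of $a_n^k$ the line at height $k$ is empty, and to the left of $a_k^k$ it carries only west steps.

\begin{thm}\label{outerthm}
For $0<Y<1$ and $k=\lfloor nY\rfloor$, in probability,
\[
\frac{a_n^k}n\to\inf_{t>A}\big(t-Ys(t)\big),\qquad\frac{a_k^k}n\to\sup_{t<0}\big(t-Ys(t)\big).
\]
If $Y=Y(t)$ with $t>A$, or with $t<0$, the corresponding limit is $X(t)$.
\end{thm}

The proof uses a normalized Schur function as a martingale. The sensitivity of such functions to one outlier is familiar from spherical integrals \cite{GuM}, and exponential moments also control the outermost path in \cite{LZ}.

\begin{proof}
The reflection $a_i^k\mapsto a_n+k-a^k_{n+k-i}$, used in \cite{DFG}, preserves \eqref{interlace}. It changes $s(t)$ into $-1-s(A-t)$ and exchanges the two claims, so we prove the first. Call the infimum $X_*$. By \eqref{nev}, $t-Ys(t)$ is strictly convex on $(A,\infty)$, with derivative $1-Y/Y(t)$. This gives the last sentence of the theorem.

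\smallskip
\emph{Lower bound.} Suppose that $\mu_Y$ vanishes on a half-line $(X',\infty)$. There $s(\cdot,Y)$ is positive with positive derivative, so $z\mapsto t=z+Ys(z,Y)$ is a diffeomorphism onto a half-line. By \eqref{cons}, $x$ has positive boundary values on this image, so $\rho$ vanishes on it and $t>A$. Hence $z=t-Ys(t)\ge X_*$ for all $z>X'$. Thus the support of $\mu_Y$ reaches at least $X_*$, and the lower bound follows from $h_n\to h$.

\smallskip
\emph{A martingale.} For $\theta>0$ let $D_k=\sum_ie^{\theta a_i^k}/P_k'(a_i^k)$. If $c$ is row $k$, of length $m$, then $\Delta(c)D_k=\det[1,y,\dots,y^{m-2},e^{\theta y}](c)$. So \eqref{sumrule} with $r=0$ gives
\begin{equation}\label{mart}
\E\,[D_{k+1}\mid\text{row }k]=\frac{n-k}{1-e^{-\theta}}\,D_k,\qquad\text{hence}\qquad
\E D_k=\frac{n!\,D_0}{(n-k)!\,(1-e^{-\theta})^k}.
\end{equation}

For $w>B:=a_n^k$, partial fractions give $\int_0^\infty e^{-w\theta}D_k\,d\theta=1/P_k(w)$. Comparing Laplace transforms, $P_k(w)e^{-w\theta}D_k$ is the density at $\theta$ of a sum $S$ of independent exponential variables with rates $w-a_i^k$. In particular $D_k>0$. Let $S'$ be the sum without the term of rate $\lambda=w-B$. The density equals $\E[\lambda e^{-\lambda(\theta-S')};S'\le\theta]$, and $\E S'\le P_k'(w)/P_k(w)$. By Markov's inequality,
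\begin{equation}\label{twoside}
e^{\theta B}\Big(1-\frac{P_k'(w)}{\theta P_k(w)}\Big)\le\frac{P_k(w)\,D_k}{w-B}\le e^{\theta w}.
\end{equation}

\emph{Upper bound.} Fix $z>X_*$. By convexity, $z=t-Ys(t)$ for some $t>A$ with $Y<Y(t)$. The proof of Theorem \ref{mainthm}(2) shows that $\mu_Y$ vanishes on $(X_*,\infty)$ and that $x(z,Y)=x(t)$. Choose $\theta=-\log x(t)=\partial_zV(z,Y)>0$. Integrate \eqref{HJ} along the line $y\mapsto(t-ys(t),y)$, first for $t+i\delta$ and then letting $\delta\downarrow0$. This gives
\begin{equation}\label{along}
V(z,Y)-V(t,0)=\int_0^Y\log\frac{1-e^{-\theta}}{1-y}\,dy-\theta\,(t-z).
\end{equation}

Along a sparse sequence, almost surely $h_n\to h$, and $D_k\le n\,\E D_k$ for all large $n$ by Markov's inequality and the Borel--Cantelli lemma. Suppose that $B/n\to\beta>z$ along a subsequence. Apply the lower bound in \eqref{twoside} to $D_k$ at $w=B+\eps n$, noting that $P_k'(w)/P_k(w)\to\partial_zV(\beta+\eps,Y)<\theta$. Apply the upper bound to $D_0$ at $w=nt$. Insert both in $D_k\le n\,\E D_k$, using \eqref{mart}, and take $\frac1n\log$. The terms of order $\log n$ cancel, and we are left with
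\[
\theta\beta-V(\beta+\eps,Y)\le\theta t-V(t,0)-\int_0^Y\log\frac{1-e^{-\theta}}{1-y}\,dy .
\]
By \eqref{along}, the right side is $\theta z-V(z,Y)$. Letting $\eps\to0$ gives $V(\beta,Y)-V(z,Y)\ge\theta(\beta-z)$. This is impossible, because $\partial_zV(\cdot,Y)<\theta$ to the right of $z$. So $\limsup B/n\le z$ for every $z>X_*$.
\end{proof}

\section{Examples}\label{examples}

\begin{example}[The pure case]\rm
For $\al(u)=pu$ with $p>1$, we have $x(t)=(1-p/t)^{1/p}$ and $\cT=(-\infty,0)\cup(p,\infty)$. By Theorem \ref{mainthm}(3), the two generic portions form the whole curve, as expected in \cite{DFG}. For $p=2$ it is an arc of the parabola $(2X-Y)^2=8(X-Y)$.
\end{example}

\begin{example}[A freezing edge]\rm
If $\al'=1$ on $[1-\gamma,1]$, then $\cT$ contains $(A-\gamma,A)$, where
\[
x(t)=\frac{t-A}{t-A+\gamma}\;e^{-\int_0^{1-\gamma}\frac{du}{t-\al(u)}}<0 .
\]
This is the function in Theorem 6.4 of \cite{DFG}, and the new portion borders a frozen domain of type R.
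\end{example}

\section{Conclusion}\label{conclusion}

The proof of \eqref{main} has three steps. The sum rule gives the mean and variance \eqref{key}. These give the conservation of $s$ along the lines $z=t-Ys(t)$. The arctic curve is then the envelope of the real lines of this family. Nothing in the argument distinguishes the generic portions from those created by freezing boundaries.

The proof also accounts for the success of the tangent method in this model: the lines \eqref{tangent} that it produces are exactly these real lines. Its boundary one-point function is present too, since $\E D_n=\E\,e^{\theta a_n^n}$ is the generating function of the point where the outermost path reaches the top of the domain. We have not addressed fluctuations, for which we refer to \cite{Pe,DM3,GH}.

\end{document}
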